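\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Rm}{R_{\mathrm m}}
\newcommand{\Rs}{R_{\Sigma}}
\newcommand{\Cs}{C_{\mathrm{sum}}}
\newcommand{\Cf}{C^{\mathrm{fb}}_{\mathrm{sum}}}
\newcommand{\Cd}{C_{\star}}
\newcommand{\Cc}{C_{\mathrm{co}}}

\begin{document}
\title{Approaching the Dirty Paper Sum Capacity with Outdated CSIT in Heterogeneous Parallel Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter serves $K$ users over a fading MIMO broadcast channel (BC) and, in parallel, a noiseless multicast channel of rate $\Rm$. For large $\Rm$, outdated channel state information at the transmitter (CSIT) is known to give the same sum degrees of freedom (DoF) as instantaneous CSIT. We determine what it gives in capacity. At every SNR, for all numbers of users and antennas, and for general stationary ergodic fading, the sum capacity minus $\Rm$ converges to the dirty paper coding sum capacity $\Cd$, in which only the total input covariance must be chosen from timely information. Beamforming, scheduling and interference presubtraction can all be done after the signal has been sent. The gap is bounded independently of the SNR once $\Rm$ exceeds $(K-1)\Cd$ by a constant, and it then decays exponentially. For Rayleigh fading with at least as many transmit as receive antennas, we prove that the decay is no faster than exponential, so no finite multicast rate attains the limit. If the channel outputs are also fed back, the limit rises to the capacity $\Cc$ with fully cooperating receivers. Under Rayleigh fading it is attained if and only if $\Rm\ge(K-1)\Cc$.
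\end{abstract}

\section{Introduction}

The users of a cellular downlink can often be reached over a second network as well. Chen, Yang, \"Ozg\"ur and Goldsmith \cite{CYOG} modeled this as a MIMO BC, with $M$ transmit antennas and $K$ users of $N$ antennas each, in parallel with a noiseless multicast channel. They showed that, for $M\ge KN$, completely outdated CSIT achieves the sum DoF of instantaneous CSIT exactly when the multicast channel has at least $K(K-1)N$ DoF. Their scheme overloads the BC and later multicasts the resulting interference.

DoF describe only the slope of capacity at infinite SNR. They do not register multiuser diversity, or the gain of dirty paper coding (DPC) over zero-forcing. These gains appear to need timely CSIT, because one must know the channel to decide whom to serve and what to presubtract. This leaves open how much of the \emph{capacity} with instantaneous CSIT can be recovered from outdated CSIT and a multicast channel.

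We show that everything can be recovered except the adaptation of the total input covariance (Theorem~\ref{thm:main}). The multicast rate needed to come within a given gap is $K-1$ times the DPC rate, plus a term that depends on neither the SNR nor the fading law. In the Rayleigh setting of \cite{CYOG} the gap is $e^{-\Theta(\Rm)}$, and in particular it is never zero (Theorem~\ref{thm:gap}). With output feedback the gap to a larger limit, that of cooperating receivers, closes at a finite rate which we find exactly (Theorem~\ref{thm:fb}).

Our scheme keeps the two phases of \cite{CYOG} but changes what is multicast. The transmitter first sends a Gaussian signal that equals the sum of the users' codewords modulo a lattice. Once it learns the channel, it splits the signal already sent into the $K$ components that a dirty paper encoder would have used. It then multicasts the difference between each codeword and the corresponding component. These differences sum to zero, so one of them need not be sent.

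The value of outdated CSIT for the Gaussian BC was discovered by Maddah-Ali and Tse \cite{MAT}. At finite SNR and without a multicast channel, capacity approximations are given in \cite{VMA} and achievable rates in \cite{HYP}. For output feedback, Dueck's example \cite{Dueck} already uses a common noiseless link to resolve past noise; later schemes include \cite{OL,SW,GLSW}. For the present model, the results we know of are the DoF results of \cite{CYOG}.

We build on several known tools. The sum capacity with instantaneous CSIT and the tightness of Sato's bound \cite{Sato} are due to \cite{CS,VJG,VT,YC,WSS}. Lemma~\ref{lm:split} recasts this theory in the form of John's ellipsoid conditions \cite{John}. The achievability proofs use lattice Gaussian shaping as in \cite{LB}, rejection sampling as in \cite{HJMR}, and the Schalkwijk--Kailath recursion \cite{SK}. The proof of Theorem~\ref{thm:gap} combines an estimation-theoretic analysis of nearly optimal codes, in the spirit of \cite{GSV,BS}, with a counting argument inspired by aligned image sets \cite{DJ}. Its conclusion parallels the answer to Cover's problem for the Gaussian relay channel \cite{WBO}.

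Section~\ref{sec:model} gives the model, Section~\ref{sec:ex} an example, and Section~\ref{sec:main} the results. Sections~\ref{sec:ach} and~\ref{sec:con} prove achievability and the converses for outdated CSIT. Section~\ref{sec:fb} treats output feedback. Two proofs are deferred to the appendices.

Logarithms are natural. We write $(\cdot)^\dagger$ for the conjugate transpose, $\preceq$ for the positive semidefinite order, and $\|\cdot\|$ for the Euclidean or operator norm.

\section{System model}\label{sec:model}

There are $K\ge2$ users, and $M,N\ge1$ are arbitrary. User $k$ receives
\[
y_k[t]=H_k[t]x[t]+z_k[t],
\]
where $H_k[t]$ is $N\times M$ and the noises are independent $\CN(0,I)$. Let $H[t]$ and $y[t]$ stack the $K$ channel matrices and outputs.

Let $\hat H[t]$ denote everything the transmitter knows about the fading when it chooses $x[t]$, including what it knew earlier. We assume that $(H[t],\hat H[t])$ is stationary, ergodic and independent of the messages and noises, that $\E\|H\|^2<\infty$, and that the transmitter learns each $H[t]$ after a bounded delay. As in \cite{CYOG}, the receivers know all the channel states, $\Omega=(H[t],\hat H[t])_{t\le n}$. The model covers imperfect current CSIT, correlated fading, and the block fading of \cite{CYOG} with a random block offset.

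By the \emph{outdated Rayleigh} channel we mean the case in which all entries of all the $H[t]$ are i.i.d.\ $\CN(0,1)$ and $\hat H[t]=(H[\tau])_{\tau<t}$.

A code of length $n$ carries independent uniform messages $W=(W_1,\dots,W_K)$ of rates $R_k$, with sum $\Rs$. The input $x[t]$ is a function of $(W,\hat H[t])$ and satisfies $\frac1n\sum_t\E\|x[t]\|^2\le P$, where $P>0$. The multicast channel delivers an index $m$, a function of $(W,\Omega)$ with at most $e^{n\Rm}$ values. User $k$ decodes $W_k$ from $(y_k^n,m,\Omega)$. A causal multicast link of rate $\Rm$ gives the same achievable rates, since $m$ can be sent during the following block.

Let $\Cs(\Rm)$ be the supremum of the sum rates achievable with vanishing average error probability. Let $\Cf(\Rm)$ be the same quantity with \emph{output feedback}, meaning that the transmitter learns $H[t]$ and $y[t]$ at the end of slot $t$.

\section{Example of the overload-multicast scheme with delayed splitting}\label{sec:ex}

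This section is informal. Consider the outdated Rayleigh channel with $K=2$ and $M=N=1$. A transmitter that knew the current gains $h_1,h_2$ would serve the stronger user. At constant power it would obtain $C=-\E\log A$, where $A=(1+P\max_k|h_k|^2)^{-1}$.

\subsubsection{Phase 1 -- overload}
Each message selects a point $\theta_k$ of a torus $\CC^n/\Lambda$ whose volume is that of a typical set of unit-variance Gaussian sequences. The transmitter sends $\sqrt P\,x$, where $x$ is such a sequence and $x=\theta_1+\theta_2\bmod\Lambda$.

\subsubsection{Phase 2 -- split and multicast}
After learning the gains, the transmitter writes $x=T_1x+T_2x$, where $T_k$ keeps the slots in which user $k$ was stronger and sets the others to zero. Then
\[
\theta_1-T_1x=-(\theta_2-T_2x)\pmod\Lambda .
\]
It multicasts this one quantity with distortion $\delta A$ per slot, for a small $\delta$. This takes rate $C+\log(1/\delta)$.

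User $k$ adds its estimate of $T_kx$ to the appropriately signed multicast signal. It thereby locates $\theta_k$ with error variance about $A$ in its own slots and $\delta A$ in the others, which supports the rate $C+\frac12\log(1/\delta)$. The two rates together exceed the multicast rate by about $C$. The scheduling gain is obtained although the schedule was chosen after transmission.

\section{Main results}\label{sec:main}

For a channel matrix $H$, put $G_k=H_k^\dagger H_k$ and $E_k=(I+G_k)^{-1}$. Define
\begin{equation}\label{eq:A}
A=\arg\max\{\det A': 0\prec A'\preceq E_k\text{ for all }k\},\qquad c(H)=-\log\det A .
\end{equation}
The maximizer is unique because $\log\det$ is strictly concave. As Lemma~\ref{lm:split} verifies, $c(HQ^{1/2})$ is the sum capacity, achieved by DPC, of the constant BC $H$ with perfect CSIT and input covariance at most $Q$. Define
\[
\Cd=\sup_Q\,\E\,c(HQ^{1/2}),\qquad \Cc=\sup_Q\,\E\log\det(I+HQH^\dagger),
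\]
where both suprema are over functions $Q=Q(\hat H)\succeq0$ with $\E\tr Q\le P$. Only $Q$ is restricted to timely information. The beams, power split and encoding order hidden in $c$ depend on the true $H$. For the outdated Rayleigh channel, $Q=(P/M)I$ is optimal in both expressions (see Section~\ref{sec:gap} and \cite{Tel}).

\subsection{Outdated CSIT}

\begin{theorem}\label{thm:main}
For every $\Rm\ge0$, $\Cs(\Rm)\le\Rm+\Cd$. For every $0<\epsilon\le1$,
\begin{equation}\label{eq:main}
\Cs(\Rm)\ge\Rm+\Cd-2M\epsilon\quad\text{if}\quad
\Rm\ge(K-1)\Bigl[\Cd+M\log\Bigl(1+\frac K\epsilon\Bigr)\Bigr].
\end{equation}
In particular, $\Cs(\Rm)-\Rm\to\Cd$ as $\Rm\to\infty$.
\end{theorem}
\begin{proof}
See Sections~\ref{sec:ach} and~\ref{sec:upper}.
\end{proof}

The next corollary sharpens the DoF equality of \cite{CYOG} to a vanishing difference of capacities.

\begin{corollary}[Vanishing loss]
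Suppose that $H$ has rank $M$ almost surely. If $P\to\infty$ and $\Rm-(K-1)M\log P\to\infty$, then $\Cs(\Rm)$ is within $o(1)$ of the sum capacity with instantaneous CSIT and the same multicast channel.
\end{corollary}
\begin{proof}
Let $p=P/M$, and let $A$ be the matrix \eqref{eq:A} for $\sqrt pH$, so that $A^{-1}-I\succeq pG_k$. For any $Q$, the definition of $c$ and the tangent bound for $\log\det$ at $Q=pI$ give
\[
c(HQ^{1/2})\le\log\det\bigl(I+(A^{-1}-I)Q/p\bigr)\le c(\sqrt pH)+\tr Q/p-M+\tr A .
\]
By the upper bound of Theorem~\ref{thm:main}, the sum capacity with instantaneous CSIT is therefore at most $\Rm+\Cd+\E\tr A$. The last term vanishes because $A\preceq(I+pH^\dagger H/K)^{-1}$. Since $\Cd\le M\log P+O(1)$, we may let $\epsilon\to0$ in \eqref{eq:main}.
\end{proof}

For the outdated Rayleigh channel with $M=KN$, the factor $(K-1)M=K(K-1)N$ cannot be reduced, by the converse of \cite{CYOG}. At fixed SNR, the exponential form of the convergence cannot be improved either.

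\begin{theorem}\label{thm:gap}
For the outdated Rayleigh channel with $M\ge KN$, there are $a,a',b>0$, depending only on $K,M,N,P$, such that for all $\Rm\ge0$,
\[
a\,e^{-b\Rm}\ \le\ \Rm+\Cd-\Cs(\Rm)\ \le\ a'e^{-\Rm/((K-1)M)} .
\]
\end{theorem}
\begin{proof}
The right inequality follows from \eqref{eq:main} and $\Cs(\Rm)\ge\Rm$. The left one is proved in Section~\ref{sec:gap}.
\end{proof}

\subsection{Outdated CSIT with output feedback}

\begin{theorem}\label{thm:fb}
For every fading process, $\Cf(\Rm)\le\Rm+\Cc$, with equality if $\Rm\ge(K-1)\Cc$. For the outdated Rayleigh channel with any $K,M,N,P$, equality holds only if $\Rm\ge(K-1)\Cc$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:fb} and Appendix~\ref{app:fb}.
\end{proof}

\section{Achievability with outdated CSIT}\label{sec:ach}

\subsection{Splitting the input}

Let $\bar E_k=A^{-1/2}E_kA^{-1/2}\succeq I$.

\begin{lemma}\label{lm:split}
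There are $B_1,\dots,B_K\succeq0$ such that
\begin{equation}\label{eq:B}
\sum_kB_k=I,\qquad \bar E_kB_k=B_k .
\end{equation}
Moreover, $c(H)$ is the sum capacity of the constant BC $H$ with input covariance at most $I$.
\end{lemma}
\begin{proof}
Maximizing $\log\det$ in \eqref{eq:A} is a strictly feasible convex problem. So there are multipliers $\Lambda_k\succeq0$ with $A^{-1}=\sum_k\Lambda_k$ and $(E_k-A)\Lambda_k=0$. Set $B_k=A^{1/2}\Lambda_kA^{1/2}$. Taking the multipliers of least Frobenius norm makes the choice measurable in $H$.

For the second claim, stack the $B_k^{1/2}$ into a matrix $V$, so that $V^\dagger V=I$. Let $x\sim\CN(0,I)$ and $u=(u_1,\dots,u_K)=VA^{-1/2}x+g$, with $g\sim\CN(0,I-VV^\dagger)$ independent. Then $x=A^{1/2}V^\dagger u$. The matrix $\Cov u=I+V(A^{-1}-I)V^\dagger\succeq I$ has determinant $1/\det A$, and $\Cov(u_k|y_k)=I$ by \eqref{eq:B}. Successive Gelfand--Pinsker coding \cite{GP} achieves the rates $h(u_k|u_1,\dots,u_{k-1})-h(u_k|y_k)\ge0$, which sum to $c(H)$. The matching bound is \eqref{eq:fano}--\eqref{eq:sato} below with $\Rm=0$.
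\end{proof}

From \eqref{eq:A} we have $0\le c(H)\le\log\det(I+H^\dagger H)$, and $c(\sqrt\tau H)\ge c(H)+M\log\tau$ for $0<\tau\le1$. Hence $\Cd$ is finite, and it suffices to treat policies with $\E\tr Q<P$. Fix one, absorb $Q^{1/2}$ into $H$, and put $C=\E\,c(H)\le\Cd$.

Let $\delta=\epsilon/K$. In each slot define
\[
T_k=A^{1/2}B_kA^{-1/2},\qquad D_k=B_k+\delta I,
\]
so that $\sum_kT_k=I$ and $\sum_kD_k=(1+\epsilon)I$. The component of $x$ assigned to user $k$ is $T_kx$.

The quantization errors $(v_1,\dots,v_K)$ will have the law of independent $\CN(0,A^{1/2}D_kA^{1/2})$ vectors conditioned on $\sum_kv_k=0$. Gaussian conditioning gives
\begin{align}
\Cov v_k&=A^{1/2}\Bigl(D_k-\frac{D_k^2}{1+\epsilon}\Bigr)A^{1/2}\preceq\frac{1+\epsilon}4A\preceq\frac12I,\label{eq:covv}\\
\rho:=-\E\log\det\Cov(v_1,\dots,v_{K-1})&=(K-1)C-\sum_k\E\log\det D_k+M\log(1+\epsilon).\label{eq:rho}
\end{align}
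Note that $\rho>0$, by \eqref{eq:covv} and Hadamard's inequality.

If $x\sim\CN(0,I)$, user $k$ estimates it by $\hat x_k=E_kH_k^\dagger y_k$, with error covariance $E_k$. For $v_k$ independent of $x$ and the noise, \eqref{eq:B} shows that $T_k(x-\hat x_k)+v_k$ has covariance
\[
S_k=A^{1/2}\Bigl(B_k^2+D_k-\frac{D_k^2}{1+\epsilon}\Bigr)A^{1/2}\preceq A^{1/2}D_k\Bigl(I+\frac{\epsilon D_k}{1+\epsilon}\Bigr)A^{1/2}.
\]
The matrix $S_k$ lies between positive constant multiples of $A$, so $r_k:=-\E\log\det S_k$ is finite. Using $\log\det(I+X)\le\tr X$, we obtain
\begin{equation}\label{eq:excess}
\sum_kr_k-\rho\ \ge\ C-M\epsilon-M\log(1+\epsilon)\ \ge\ C-2M\epsilon .
\end{equation}

The $KM$ eigenvalues $\lambda$ of the matrices $B_k$ lie in $[0,1]$ and sum to $M$. By concavity, each satisfies $\log(\lambda+\delta)\ge\log\delta+\lambda\log(1+1/\delta)$. Together with $1+\epsilon<(1+\delta)^K$, this turns \eqref{eq:rho} into
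\begin{equation}\label{eq:rhobound}
\rho<(K-1)\bigl[C+M\log(1+1/\delta)\bigr].
\end{equation}

We now show that, for every small $\eta>0$, the rates $\max\{r_k-5\eta,0\}$ are achievable with multicast rate $\rho+2\eta$. The rest of the multicast channel carries fresh data. Then \eqref{eq:main} follows from \eqref{eq:excess} and \eqref{eq:rhobound}.

\subsection{Phase 1 -- overload}

Signals are now sequences in $\CC^{Mn}$, on which the matrices above act slot by slot. Let $\nu=(\pi e)^{Mn}e^{-2n\eta}$. By Siegel's mean value theorem \cite{Sie}, there is a random lattice $\Lambda\subset\CC^{Mn}\cong\mathbb R^{2Mn}$ of covolume $\nu$ such that, for all measurable $g\ge0$,
\begin{equation}\label{eq:siegel}
\E\sum_{\lambda\in\Lambda\setminus\{0\}}g(\lambda)=\frac1\nu\int g .
\end{equation}
Let $\TT=\CC^{Mn}/\Lambda$. Draw all codewords $\theta_k(w)$ independently and uniformly from $\TT$, and write $\theta_k=\theta_k(W_k)$. Let $\phi$ be the $\CN(0,I)$ density. The transmitter draws $x$ from the coset $\sum_k\theta_k$ with probabilities proportional to $\phi$, and sends it.

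We claim that a sample from $\phi$ is nearly uniform modulo $\Lambda$. Let $\phi_0$ be the restriction of $\phi$ to $\{\phi\le(\pi e)^{-Mn}e^{n\eta}\}$. Its mass $\mu$ tends to one. Put $\bar\phi_0(x)=\sum_{\lambda\in\Lambda}\phi_0(x+\lambda)$. By \eqref{eq:siegel}, $\E\int_\TT\bar\phi_0^2=\int\phi_0^2+\mu^2/\nu$. The Cauchy--Schwarz inequality then gives
\[
\E\Bigl(\int_\TT|\bar\phi_0-\mu/\nu|\Bigr)^2\le\nu\int\phi_0^2\le e^{-n\eta},
\]
which proves the claim.

At a cost of $o(1)$ in total variation, we may therefore assume that $x\sim\CN(0,I)$ is independent of $(\Lambda,\Omega,\theta_1,\dots,\theta_{K-1})$, and that $\theta_K=x-\sum_{k<K}\theta_k\bmod\Lambda$.

\subsection{Phase 2 -- split and multicast}

Given $\Omega$, let $f$ be the density of the sequences $v=(v_1,\dots,v_{K-1})$ that are independent across slots and have the law specified above. Let $\mathcal B\subset\CC^{Mn}$ be the centered ball of squared radius $2Mn/3$. Call $v$ \emph{good} if
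\begin{itemize}
\item $f(v)\le(\pi e)^{-(K-1)Mn}e^{n(\rho+\eta)}$, and
\item $(v_k+\Lambda)\cap\mathcal B=\{v_k\}$ for each $k<K$.
\end{itemize}
A sample from $f$ is good with probability tending to one. The first condition follows from the ergodic theorem and the law of large numbers. For the second, $v_k\in\mathcal B$ with high probability by \eqref{eq:covv}. By \eqref{eq:siegel}, the expected number of its other translates in $\mathcal B$ is $\operatorname{vol}(\mathcal B)/\nu\le(2/3)^{Mn}e^{2n\eta}\to0$.

Reduction modulo $\Lambda$ is injective on good vectors. Hence the image of $f$, restricted to good vectors, has a density $\psi\le e^{n(\rho+\eta)}$ with respect to the uniform law on $\TT^{K-1}$.

Draw a multicast codebook of $e^{n(\rho+2\eta)}$ independent uniform points $q(j)\in\TT^{K-1}$. After learning $\Omega$, the transmitter forms $a=(\theta_k-T_kx)_{k<K}\in\TT^{K-1}$. It accepts each $j$ independently with probability $\psi(a-q(j))e^{-n(\rho+\eta)}$, and multicasts the first accepted index $m$.

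Whatever the value of $a$, the differences $a-q(j)$ are independent and uniform. Given $(\Lambda,\Omega)$, no index is accepted with probability at most $\exp(-e^{n\eta}\Pr[v\text{ good}\,|\,\Lambda,\Omega])$, whose mean tends to zero. Otherwise $a-q(m)$ is the reduction of a sample from $f$ conditioned on being good, independent of $x$ and the noises. At a further cost of $o(1)$, we may take this sample $v$ to have density $f$.

Write $q(m)=(q_1,\dots,q_{K-1})$, and set $q_K=-\sum_{k<K}q_k$ and $v_K=-\sum_{k<K}v_k$. Since $\sum_k\theta_k=x=\sum_kT_kx$ modulo $\Lambda$,
\begin{equation}\label{eq:key}
\theta_k-q_k=T_kx+v_k\pmod\Lambda\qquad\text{for all }k=1,\dots,K.
\end{equation}

\subsection{Decoding}

User $k$ looks for the unique $w$ such that $\theta_k(w)-q_k-T_k\hat x_k$ is congruent to a point of the ellipsoid
\[
\Bigl\{s:\ \sum_ts[t]^\dagger S_k[t]^{-1}s[t]\le n(M+\eta)\Bigr\}.
\]
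By \eqref{eq:key}, the true codeword gives $T_k(x-\hat x_k)+v_k$. Given $\Omega$, its entries are independent $\CN(0,S_k[t])$, so it passes the test with high probability.

The ellipsoid has volume at most $e^{n\eta}\prod_t\det(\pi eS_k[t])$, which is at most $\nu e^{-n(r_k-4\eta)}$ with high probability. Every other codeword is uniform on $\TT$ and independent of the test. Thus the error probability vanishes at rate $r_k-5\eta$. A user with rate zero has nothing to decode.

Finally, let the transmitter fall silent if its actual energy $\sum_t\|Q(\hat H[t])^{1/2}x[t]\|^2$ would exceed $nP$. This event has vanishing probability because $\E\tr Q<P$. The power constraint now holds for every realization, so we can fix the lattice, the codebooks and the encoder's randomness. This proves \eqref{eq:main}.

\section{Converse with outdated CSIT}\label{sec:con}

\subsection{The upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

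Given a code, let $Q(\hat h)=\frac1n\sum_t\E[x[t]x[t]^\dagger|\hat H[t]=\hat h]$. By stationarity, $\E\tr Q\le P$. The input lies in the range of $Q$. After absorbing $Q^{1/2}$ into $H$, we may therefore assume that this averaged conditional second moment is at most $I$.

Fano's inequality and $H(m)\le n\Rm$ give
\begin{equation}\label{eq:fano}
n(\Rs-\Rm)-o(n)\le\sum_kI(W_k;y_k^n|W_1,\dots,W_{k-1},m,\Omega).
\end{equation}
Let $G=A^{-1}-I$, and introduce a virtual receiver $J[t]=G[t]^{1/2}x[t]+z[t]$ with fresh standard noise. Since $G\succeq G_k$, each $y_k$ is a stochastically degraded version of $J$. Without output feedback, $(W,m,x^n,\Omega)$ is independent of the noises. We may thus replace every $y_k^n$ in \eqref{eq:fano} by $J^n$, and the right side is at most
\begin{equation}\label{eq:sato}
I(W;J^n|m,\Omega)\le h(J^n|\Omega)-h(z^n)\le n\E\log\det(I+G)=n\E\,c(H)\le n\Cd .
\end{equation}
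The second inequality uses the Gaussian entropy bound, stationarity, and concavity of $\log\det$.

\subsection{The lower bound in Theorem~\ref{thm:gap}}\label{sec:gap}

We show that a nearly optimal code contains pairs of codewords whose differences are almost annihilated by a channel-dependent linear map. The input is chosen before the channel, so this is possible only if there are very many codewords.

Absorb $\sqrt{P/M}$ into $H$, and write $\langle\cdot\rangle=\frac1n\sum_t\E[\cdot]$. Then $\langle\|x\|^2\rangle=pM$ for some $p\le1$. Call $\Theta(H)$ \emph{equivariant} if $\Theta(HU)=U^\dagger\Theta(H)U$ for all unitary $U$. The matrices $G_k$, $E_k$ and $A$ are equivariant. The mean of an integrable equivariant matrix is a multiple of $I$, and $x[t]$ is independent of $H[t]$. Therefore
\begin{equation}\label{eq:iso}
\langle x^\dagger\Theta x\rangle=p\,\E\tr\Theta .
\end{equation}
If $\Psi^\dagger\Psi$ is equivariant, comparison with the law $\CN(0,I+p\Psi\Psi^\dagger)$ then gives
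\begin{equation}\label{eq:isoh}
\frac1n\sum_th\bigl(\Psi x[t]+z[t]\,\big|\,H[t]\bigr)\le\E\log\det\pi e(I+p\Psi\Psi^\dagger).
\end{equation}
With $\Psi=G^{1/2}$, the argument of \eqref{eq:sato} bounds the right side of \eqref{eq:fano} by $n\E\,c(H)$ in the present normalization. By Theorem~\ref{thm:main}, it follows that $\Cd=\E\,c(H)$.

Let $\Pi$ be the orthogonal projector onto $\ker(\bar E_1-I)$, and define
\[
F=(G-G_1)^{1/2},\qquad\Gamma=I+FE_1F,\qquad\Phi=H_1A^{1/2}\Pi A^{-1/2}.
\]
Note that $\Phi(HU)=\Phi(H)U$. Since $F^2=A^{-1}-E_1^{-1}$, the matrices $\Gamma$ and $\bar E_1$ have the same eigenvalues, and
\begin{equation}\label{eq:csplit}
c(H)=\log\det(I+G_1)+\log\det\Gamma .
\end{equation}

\begin{lemma}\label{lm:geo}
Let $M\ge KN$. There is a set $\Kc$ of channel matrices, of positive probability and invariant under $H\mapsto HU$, on which the following hold uniformly.
\begin{enumerate}
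\item[(a)] $H$ and $A^{-1}$ are bounded, and $\|\Phi\|$ and $\|\Gamma-I\|$ are bounded away from zero.
\item[(b)] $\|(H_1-\Phi)w\|^2=O(w^\dagger F\Gamma^{-1}Fw)$ for all $w\in\CC^M$.
\item[(c)] For small $s>0$, replacing $H_1$ by $\sqrt{1-s}\,H_1$ decreases $c(H)$ by at least $s\tr(\Phi E_1\Phi^\dagger)-O(s^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:geo}.
\end{proof}

All constants below depend only on $K,M,N,P$. Take any $\epsilon>\Rm+\Cd-\Cs(\Rm)$. We must show $\epsilon\ge ae^{-b\Rm}$, so we may assume that $\epsilon$ is below a small constant. There is a code with $\Rs\le\Rm+\Cd$ for which the right side of \eqref{eq:fano} is at least $n(\Cd-\epsilon)$.

Let $\Fc=(W_1,y_1^n,m,\Omega)$ be what user 1 knows after decoding. In each slot put
\[
\hat x=E_1H_1^\dagger y_1,\qquad e=x-\hat x,\qquad \hat e=\E[e|\Fc],\qquad r=e-\hat e=x-\E[x|\Fc].
\]
For a sequence $w$, write $\|w\|_\Kc^2=\langle\mathbf 1\{H\in\Kc\}\|w\|^2\rangle$.

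\emph{Step 1: what user 1 does not observe is nearly Gaussian.}
Let $\tilde y=Fx+z'$ with fresh standard noise. The pair $(y_1,\tilde y)$ has Gram matrix $G$, so it can replace $y_k$ in the terms $k\ge2$ of \eqref{eq:fano}. This gives
\begin{equation}\label{eq:s1}
n(\Cd-\epsilon)\le h(y_1^n|m,\Omega)+h(\tilde y^n|\Fc)-n(N+M)\log\pi e .
\end{equation}
Let $u=\tilde y-F\hat x=Fe+z'$. This vector would have covariance $\Gamma$ if $x$ had covariance $I$, so \eqref{eq:iso} gives $\langle u^\dagger\Gamma^{-1}u\rangle\le M$. Consequently the average divergence $\mathsf D=\langle D(P_{u[t]|\Fc}\|\CN(0,\Gamma[t]))\rangle$ satisfies
\[
\tfrac1nh(\tilde y^n|\Fc)\le\tfrac1n\sum_th(u[t]|\Fc)\le\E\log\det\pi e\Gamma-\mathsf D .
\]
Substituting this, \eqref{eq:isoh} and \eqref{eq:csplit} in \eqref{eq:s1} yields
\[
\mathsf D+\E\log\frac{\det(I+G_1)}{\det(I+pG_1)}\le\epsilon .
\]
Hence $\mathsf D\le\epsilon$ and, by concavity in $p$, $1-p=O(\epsilon)$.

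The conditional mean of $u$ is $F\hat e$. A law with mean $\mu$ has divergence at least $\mu^\dagger\Gamma^{-1}\mu$ from $\CN(0,\Gamma)$. Lemma~\ref{lm:geo}(b) therefore gives
\begin{equation}\label{eq:leak}
\|(H_1-\Phi)\hat e\|_\Kc^2=O(\epsilon).
\end{equation}

\emph{Step 2: user 1 nearly knows $\Phi x$.}
Set
\[
\alpha=\E[\mathbf 1_\Kc\tr(H_1E_1H_1^\dagger)],\qquad\beta=\E[\mathbf 1_\Kc\tr(\Phi E_1\Phi^\dagger)].
\]
Keep the code fixed. Let $y^{(s)}$ be the output sequence of user 1 when its signal is multiplied by $\sqrt{1-s}$ in the slots with $H[t]\in\Kc$. Apply the virtual receiver argument and \eqref{eq:isoh} to this weakened channel. By Lemma~\ref{lm:geo}(c), the right side of \eqref{eq:fano}, with $y^{(s)}$ in place of $y_1^n$, is at most $n(\Cd-s\beta+O(s^2))$. Only its first term has changed, so
\begin{equation}\label{eq:drop}
I(W_1;y^{(0)}|m,\Omega)-I(W_1;y^{(s)}|m,\Omega)\ge n\bigl(s\beta-O(s^2)-\epsilon\bigr).
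\end{equation}

The I-MMSE identity \cite{GSV} states that, for a complex vector $\xi$ of finite second moment, side information $S$ and independent standard noise $z$,
\[
\frac d{d\tau}I(\xi;\sqrt\tau\xi+z|S)=\E\bigl\|\xi-\E[\xi|\sqrt\tau\xi+z,S]\bigr\|^2 .
\]
Apply it to both terms of $I(W_1;y^{(s)}|m,\Omega)=I(x^n;y^{(s)}|m,\Omega)-I(x^n;y^{(s)}|W_1,m,\Omega)$, treating the unscaled slots as side information. The left side of \eqref{eq:drop} becomes
\[
n\int_0^s\Bigl(\bigl\|H_1(x-\E[x|y^{(\sigma)},m,\Omega])\bigr\|_\Kc^2-\bigl\|H_1(x-\E[x|y^{(\sigma)},W_1,m,\Omega])\bigr\|_\Kc^2\Bigr)d\sigma .
\]
The first norm is at most $\alpha+O(s)$, by using the slotwise linear estimator and \eqref{eq:iso}. The second is at least $\|H_1r\|_\Kc^2$, because $y^{(\sigma)}$ is a degraded version of $y_1^n$. Choosing $s=\sqrt\epsilon$ gives
\[
\|H_1r\|_\Kc^2\le\alpha-\beta+O(\sqrt\epsilon).
\]

By \eqref{eq:iso}, $\|H_1e\|_\Kc^2\ge\alpha-O(\epsilon)$ and $\|\Phi e\|_\Kc^2\le\beta$. The decomposition $e=\hat e+r$ remains orthogonal after multiplication by any function of $\Omega$. Hence $\|H_1\hat e\|_\Kc^2\ge\beta-O(\sqrt\epsilon)$. By \eqref{eq:leak}, also $\|\Phi\hat e\|_\Kc^2\ge\beta-O(\sqrt\epsilon)$. We conclude that
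\begin{equation}\label{eq:knows}
\|\Phi r\|_\Kc^2=\|\Phi e\|_\Kc^2-\|\Phi\hat e\|_\Kc^2=O(\sqrt\epsilon).
\end{equation}

\emph{Step 3: an aligned pair of codewords.}
Let $W'$ be a conditionally independent copy of $W$ given $\Fc$. Let $x'$ be its codeword under the same $\Omega$, and put $d=x-x'$. By \eqref{eq:knows}, $\|\Phi d\|_\Kc^2=2\|\Phi r\|_\Kc^2=O(\sqrt\epsilon)$.

The difference $d$ itself is often large. Let $u'=F(x'-\hat x)+z''$ with fresh noise. Given $\Fc$, the vectors $u$ and $u'$ are i.i.d. By Step~1 and Pinsker's inequality, the conditional law of
\[
u-u'=Fd+z'-z''
\]
is at average total variation distance $O(\sqrt\epsilon)$ from $\CN(0,2\Gamma)$. On $\Kc$, its distance from $\CN(0,2I)$ is at most $\Pr[\|d\|\ge\kappa|\Fc]+O(\kappa)$, for any $\kappa>0$. By Lemma~\ref{lm:geo}(a), these two Gaussian laws are at least a constant distance apart. So there are constants $\kappa,p_0>0$ with $\langle\mathbf 1\{H\in\Kc,\ \|d\|\ge\kappa\}\rangle\ge2p_0$.

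Call slot $t$ \emph{aligned} for a pair of message tuples $(w,w')$ if their codeword difference satisfies
\[
H[t]\in\Kc,\qquad\|d[t]\|\ge\kappa,\qquad\|\Phi[t]d[t]\|\le\epsilon^{1/8}.
\]
Let $L(w,w')$ count the aligned slots. By Markov's inequality, the last condition removes an expected fraction $O(\epsilon^{1/4})$ of the slots. Thus $\E L(W,W')\ge p_0n$.

\emph{Step 4: counting.}
For a fixed pair $(w,w')$, the vector $d[t]$ is determined by the past channels. The law of $H[t]$ and the set $\Kc$ are invariant under $H\mapsto HU$, and $\|\Phi\|$ is bounded below on $\Kc$. A uniform unit vector in $\CC^M$ has its first coordinate below $\zeta$ in modulus with probability at most $(M-1)\zeta^2$. So, given the past, slot $t$ is aligned with probability at most $q=c_0\epsilon^{1/4}<1$, for a constant $c_0$.

It follows that $\E\,q^{-L(w,w')}\le2^n$. By Jensen's inequality,
\[
q^{-p_0n}\le\E\,q^{-L(W,W')}\le\sum_{w,w'}\E\,q^{-L(w,w')}\le2^ne^{2n\Rs}.
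\]
Therefore $p_0\log(1/q)\le2(\Rm+\Cd)+\log2$. This is $\epsilon\ge ae^{-b\Rm}$ with $b=8/p_0$, and Theorem~\ref{thm:gap} is proved.

\section{Achievability with output feedback}\label{sec:fb}

With output feedback, the transmitter splits the estimate of a cooperative receiver instead of the input. Assume $\Cc>0$, since otherwise there is nothing to prove. Fix a policy with $\E\tr Q<P$ whose value $C$ is slightly below $\Cc$, and absorb $Q^{1/2}$ into $H$.

\subsubsection{Phase 1 -- overload}
Draw the codewords $\theta_k(w)\in\CC^M$ independently from $\CN(0,I/K)$. Let $\theta_k=\theta_k(W_k)$ and $\theta=\sum_k\theta_k$. Starting from $\hat\theta_0=0$ and $\Sigma_0=I$, run the Schalkwijk--Kailath recursion for a receiver that sees all outputs. With $H=H[t]$, it is
\begin{align*}
x[t]&=\Sigma_{t-1}^{-1/2}(\theta-\hat\theta_{t-1}),\\
\hat\theta_t&=\hat\theta_{t-1}+\Sigma_{t-1}^{1/2}H^\dagger(I+HH^\dagger)^{-1}y[t],\\
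\Sigma_t&=\Sigma_{t-1}^{1/2}(I+H^\dagger H)^{-1}\Sigma_{t-1}^{1/2}.
\end{align*}
Given $\Omega$, and averaged over the codebooks, $x[t]\sim\CN(0,I)$ and $\theta-\hat\theta_n\sim\CN(0,\Sigma_n)$. Also $\Sigma_n\preceq I$, and $-\frac1n\log\det\Sigma_n\to C$ by the ergodic theorem.

\subsubsection{Phase 2 -- split and multicast}
The estimate is linear in the outputs. So $\hat\theta_n=\sum_kf_k$, where user $k$ can compute $f_k$ from $(y_k^n,\Omega)$. The coefficient matrices have norm at most one. Moreover $\max_{t\le n}\log(1+\|H[t]\|)=o(n)$ in probability, since $\log(1+\|H\|)$ is integrable. Hence, for each $\eta>0$, $\|\theta_k-f_k\|\le e^{n\eta}$ with high probability.

For $k<K$, the transmitter rounds the coordinates of $\Sigma_n^{-1/2}(\theta_k-f_k)$ to Gaussian integers and multiplies back by $\Sigma_n^{1/2}$, obtaining $q_k$. The rounding cells have volume $\det\Sigma_n$ and bounded diameter. So $O(e^{2Mn\eta})/\det\Sigma_n$ values suffice for each $q_k$. For small $\eta$, all $K-1$ of them can be multicast at rate $(K-1)\Cc$.

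\subsubsection{Decoding}
Set $q_K=-\sum_{k<K}q_k$. Then
\[
\theta_K-f_K-q_K=(\theta-\hat\theta_n)-\sum_{k<K}(\theta_k-f_k-q_k).
\]
Thus $\|\Sigma_n^{-1/2}(\theta_k-f_k-q_k)\|\le n$ with high probability for every $k$, including $K$. User $k$ declares the unique codeword with this property. A wrong codeword has bounded density and is independent of the test, so it passes with probability $O(n^{2M}\det\Sigma_n)$.

Every user therefore achieves any rate below $C$. The mean power over the codebooks is strictly below $P$. By Markov's inequality, some choice of codebooks meets the power constraint and has vanishing error probability.

Letting $C\to\Cc$ gives sum rate $K\Cc$ at $\Rm=(K-1)\Cc$. Any further multicast rate carries fresh data. This proves the achievability part of Theorem~\ref{thm:fb}.

\section{Conclusion}

With a fast enough parallel multicast channel, timely CSIT affects the sum capacity of the fading MIMO BC only through the choice of input covariance, up to a gap exponentially small in the multicast rate. For Rayleigh fading with $M\ge KN$, an exponentially small gap is unavoidable. Output feedback raises the limit to the cooperative capacity and makes it attainable at a finite rate.

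These results concern large multicast rates. They do not settle the sum DoF for $K\ge3$ in the intermediate range left open in \cite{CYOG}. The two exponents in Theorem~\ref{thm:gap} also differ, and we have not determined the true one.

\appendices

\section{Proof of Lemma~\ref{lm:geo}}\label{app:geo}

Almost surely $\mathcal R=(\ker H)^\perp$ has dimension $KN$. The reflection in $\mathcal R$ commutes with every $E_k$, and by uniqueness it commutes with $A$. Since $E_k=I$ on $\ker H$, maximality gives $A=I$ there. Hence $\ker(\bar E_k-I)=L_k\oplus\ker H$ for a subspace $L_k\subset\mathcal R$.

We have $G-G_k=A^{-1/2}(I-\bar E_k^{-1})A^{-1/2}$, so $Gw=G_kw$ for $w\in A^{1/2}L_k$. Also $G\succeq H^\dagger H/K$ is positive definite on $\mathcal R$. Therefore $H_kA^{1/2}$ is injective on $L_k$, and $\dim L_k\le N$.

By \eqref{eq:B}, the compression of $B_k$ to $\mathcal R$ has range in $L_k$, and these compressions sum to the identity of $\mathcal R$. Factor them as $V_kV_k^\dagger$, where $V_k$ has $N$ columns. The square matrix $[V_1\cdots V_K]$ is then unitary. So the $L_k$ are mutually orthogonal and have dimension exactly $N$. In particular $\Phi\ne0$, and $\bar E_1\ne I$ because $K\ge2$.

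Let $\Kc$ consist of the full-rank $H$ for which $\|H\|\le\ell$, $\|\Phi\|\ge1/\ell$, and all nonzero eigenvalues of all the $\bar E_k-I$ are at least $1/\ell$. This set is invariant, and it has positive probability for large $\ell$.

Part (a) follows from $\|A^{-1}\|\le\det A^{-1}\le\det(I+H^\dagger H)$ and the fact that $\Gamma$ has the eigenvalues of $\bar E_1$.

For (b), put $\bar w=A^{-1/2}w$. Then
\[
(H_1-\Phi)w=H_1A^{1/2}(I-\Pi)\bar w,\qquad
\|Fw\|^2=\bar w^\dagger(I-\bar E_1^{-1})\bar w\ge\frac{\|(I-\Pi)\bar w\|^2}{\ell+1},
\]
and $\Gamma$ is bounded on $\Kc$.

For (c), let $\bar G=A^{1/2}G_1A^{1/2}$ and $\Xi=\Pi\bar G\Pi$. Since $\bar E_1\Pi=\Pi$, we have $\tr\Xi=\tr(\Phi E_1\Phi^\dagger)$. We claim that, for a constant $c_1$ and small $s$, the matrix
\[
A^{1/2}(I+s\Xi-c_1s^2I)A^{1/2}
\]
is feasible in \eqref{eq:A} for the weakened channel. There $E_1$ is replaced by $(E_1^{-1}-sG_1)^{-1}\succeq E_1+sE_1G_1E_1$. So it suffices to check that
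\begin{align*}
(\bar E_1-I)+s(\bar E_1\bar G\bar E_1-\Xi)+c_1s^2I&\succeq0,\\
(\bar E_k-I)-s\Xi+c_1s^2I&\succeq0\qquad(k\ge2).
\end{align*}

Each left side has the form $X+sY+c_1s^2I$, where $X\succeq0$, $Y$ is bounded, and the quadratic form of $Y$ vanishes on $\ker X$. For $k=1$ the last property follows from $\bar E_1\Pi=\Pi$. For $k\ge2$ it follows from $L_k\perp L_1$ and $\bar G=0$ on $\ker H$. Write $w=w_0+w_1$ with $w_0\in\ker X$ and $w_1\perp\ker X$. For small $s$,
\[
w^\dagger(X+sY)w\ge\|w_1\|^2/\ell-s\|Y\|\bigl(2\|w_0\|\|w_1\|+\|w_1\|^2\bigr)\ge-O(s^2)\|w_0\|^2 .
\]
This proves the claim. Part (c) follows because $\log\det(I+s\Xi-c_1s^2I)\ge s\tr\Xi-O(s^2)$.

\section{Converse with output feedback}\label{app:fb}

\subsection{Upper bound}

Fano's inequality gives $n\Rs\le n\Rm+I(W;y^n|\Omega)+o(n)$, and $I(W;y^n|\Omega)=h(y^n|\Omega)-h(z^n)$. The input $x[t]$ is a function of $W$, the past noises and $\hat H[t]$. It is therefore independent of $H[t]$ given $\hat H[t]$. Define $Q$ as in Section~\ref{sec:upper}. The Gaussian entropy bound and concavity give $I(W;y^n|\Omega)\le n\E\log\det(I+HQH^\dagger)\le n\Cc$.

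\subsection{Necessity of the threshold}

Consider the outdated Rayleigh channel, normalized as in Section~\ref{sec:gap}. Relations \eqref{eq:iso} and \eqref{eq:isoh} still hold, and $\Cc=\E\log\det(I+H^\dagger H)$ by \cite{Tel}. Suppose that a sequence of codes has vanishing error probability and $\Rs\to\Rm+\Cc$.

Fix $k$, and let the subscript $-$ collect all the other users. Fano's inequality gives
\begin{align*}
n(\Rs-R_k)&\le I(W_-;y_-^n|\Omega)+I(W_-;m|y_-^n,\Omega)+o(n),\\
nR_k&\le I(W_k;y^n|W_-,\Omega)+H(m|y^n,W_-,\Omega)+o(n).
\end{align*}
The two terms involving $m$ sum to at most $H(m)\le n\Rm$.

Choose $t$ uniformly, drop the time index, and let $V=(t,W_-,y_-^{t-1},\hat H[t])$. Then $(x,V)$ is independent of the current channel and noise. Put $E_-=(I+H_-^\dagger H_-)^{-1}$ and $C_-=-\E\log\det E_-$. The chain rule and \eqref{eq:isoh} give
\[
I(W_-;y_-^n|\Omega)\le n\bigl[C_--I(x;y_-|V,H)\bigr],\qquad I(W_k;y^n|W_-,\Omega)\le nI(x;y|V,H).
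\]
Hence
\begin{align}
\Rs-R_k&\le\Rm+C_--I(x;y_-|V,H)+o(1),\label{eq:others}\\
\Rs&\le\Rm+C_-+I(x;y_k|y_-,V,H)+o(1).\label{eq:all}
\end{align}

Let $u=y_k-H_kE_-H_-^\dagger y_-=H_kE_-x+\zeta$. Given $H$, the vector $\zeta$ is Gaussian and independent of $(x,V)$. If $x$ were $\CN(0,I)$, then $u$ would be $\CN(0,\Gamma')$ with $\Gamma'=I+H_kE_-H_k^\dagger$. Also $\Cc=C_-+\E\log\det\Gamma'$. As in Step~1 of Section~\ref{sec:gap},
\[
I(x;y_k|y_-,V,H)\le h(u|V,H)-N\log\pi e\le\E\log\det\Gamma'-\E\,D\bigl(P_{u|V,H}\|\CN(0,\Gamma')\bigr).
\]
By \eqref{eq:all}, the last divergence tends to zero.

For a law $\mu$ on $\CC^M$, let $\varphi_\mu(\omega)=\int e^{i\operatorname{Re}\omega^\dagger x}\mu(dx)$, and let $\varphi_0$ correspond to $\CN(0,I)$. Take an independent $\xi\sim\CN(0,I_N)$ and set $\omega=E_-H_k^\dagger\xi$. This vector is independent of $V$. Its law is unitarily invariant and its norm has a positive density, so $\omega$ has an almost everywhere positive density on $\CC^M$. Define
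\[
\operatorname{dist}(\mu)=\E|\varphi_\mu(\omega)-\varphi_0(\omega)|.
\]

Evaluate the conditional characteristic function of $u$ at $\xi$. It equals $\varphi_{P_{x|V}}(\omega)$ times a positive factor that comes from $\zeta$ and does not depend on the code. Pinsker's inequality therefore gives $\varphi_{P_{x|V}}(\omega)-\varphi_0(\omega)\to0$ in probability. Hence $\E\operatorname{dist}(P_{x|V})\to0$.

If $\operatorname{dist}(\mu_j)\to0$, then Parseval's identity with Schwartz test functions shows that $\mu_j\to\CN(0,I)$ weakly. The mutual information $I(x;y_-|H)$ is nonnegative and weakly lower semicontinuous in the input law, and it equals $C_-$ at $\CN(0,I)$. It follows that $\liminf I(x;y_-|V,H)\ge C_-$.

Now \eqref{eq:others} gives $\Rs-R_k\le\Rm+o(1)$ for every $k$. Summing over $k$ yields $(K-1)(\Rm+\Cc)\le K\Rm$, that is, $\Rm\ge(K-1)\Cc$. This completes the proof of Theorem~\ref{thm:fb}.

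\end{document}
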